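# Asymptotic solutions of nonlinear differential equations having a complex turning point, and the change of the adiabatic invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** An asymptotic formula is proved for the exponentially small change of the adiabatic invariant of a nonlinear oscillator with slowly varying analytic coefficients. The amplitude need not be small and the equation need not be integrable. The change is produced by a complex turning point, at which the frequency vanishes logarithmically. Uniform approximations in terms of the gamma function give the exponent, prefactor and phase in closed form. They are applied to a pendulum and to an inhomogeneous quadratic oscillator at every amplitude below the separatrix, and to any oscillator that passes close to a separatrix.

**Key words.** Turning point theory, adiabatic invariants, exponential asymptotics, connection formulas

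**AMS subject classifications.** 34E20, 34M60, 70H11

## 1. Introduction

This paper concerns oscillatory solutions of the equation
$$
d^2w/dz^2=-u^2\,V_w(z,w), \tag{1.1}
$$
where $u$ is a large positive parameter, and $V$ is analytic, is real for real arguments, and has limits as $z\to\pm\infty$. Precise assumptions are given in section 2. When $V$ is quadratic in $w$, (1.1) is a linear inhomogeneous equation of the kind studied by Dunster [4]. He describes its solutions near a simple turning point by Scorer functions and finds their connection coefficient by contour integration. We solve the connection problem across a turning point when the equation is nonlinear and the oscillation has finite amplitude.

The main application is to adiabatic invariance, as in the pendulum problem of Lorentz and Einstein. The action $I$ of an oscillating solution has limits at $z=\pm\infty$, and their difference $\Delta I$ is exponentially small. Finding its size is the classical problem of the accuracy of conservation of the adiabatic invariant; see [9, §51] and [1, §6.4].

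For linear equations Littlewood [10] proved that $\Delta I$ is smaller than every power of $1/u$. Its asymptotic form was found from complex turning points by Dykhne [5], Meyer [11] and Wasow [18]. For nonlinear equations a formal calculation goes back to Slutskin [15]. Neishtadt proved exponential smallness in [12] and Slutskin's estimate of the exponent in [14]; see also Su [16]. These theorems are upper bounds. Exact connection formulas exist for the Painlevé equations [6, 8], but they rest on integrability. We know of no proof of an asymptotic formula for $\Delta I$ for a general nonlinear oscillator at finite amplitude.

Our main result, Theorem 5.4, is the formula
$$
\Delta I=-\frac2u\,\operatorname{Re}\left\{\frac{I_s'(z_*)}{\Lambda(z_*)}\,e^{im(\phi_-+u\xi_*)}\right\}+\mathcal O\!\left(\frac{\ln^3u}{u^2}\,e^{-mu\operatorname{Im}\xi_*}\right),\qquad \xi_*=\int_0^{z_*}\omega\,dz. \tag{1.2}
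$$
Here $\omega$ is the frequency and $\phi_-$ the incoming phase, while $m=2$ for symmetric oscillations and $m=1$ otherwise. The turning point $z_*$ is a complex point at which the action $I_s(z)$ of a separatrix equals that of the oscillation, and $\Lambda$ is the exponent of the saddle of that separatrix. The coefficient is never zero, and there is no undetermined Stokes constant. The hypothesis is the counterpart of the usual one in linear theory: the nearest singularity of the averaged motion is a simple turning point.

Three ideas are borrowed. Continuation along level curves of $\operatorname{Im}\int\omega\,dz$ comes from [14, 15]. The gamma function appears in the theory of real separatrix crossing, due to Timofeev [17], Cary, Escande and Tennyson [2], and Neishtadt [13]. Recovering an exponentially small periodic function from its values near a complex singularity is Lazutkin's method [7]. What we add is control of a complex separatrix passage on all scales down to $1/u$. This comes from one leading-order estimate for complex $u$, sharpened by Schwarz's lemma.

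In section 2 we define the averaged equation and its turning points. Section 3 treats solutions away from the turning point by means of a return map, and section 4 records properties of the comparison function. In section 5 we obtain uniform approximations and deduce (1.2). The hypothesis is verified for several classes of equations in section 6.

## 2. Solutions of averaged equation

Let $V$ be holomorphic on $Z\times\mathbb C$ and real for real arguments. The domain $Z$ contains the real axis and two sectors $|z|>R$, $|\arg(\pm z)|<\alpha_0$. In these sectors we assume $V_z=\mathcal O(z^{-4})$, locally uniformly in $w$. With $t=uz$, equation (1.1) becomes
$$
\dot w=v,\qquad \dot v=-V_w(z,w),\qquad \dot z=1/u. \tag{2.1}
$$
We write $h=\frac12v^2+V$, and call (2.1) *frozen* when $1/u$ is replaced by $0$.

Given $(z,h)$, an *arc* is a path $\mathcal A$ in the $w$ plane from $w_1$ to $w_2$, together with a continuous branch of $v=\{2(h-V)\}^{1/2}$ on it. We treat two cases together.

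- For $m=1$, the arc is *admissible* if $w_1$ and $w_2$ are simple zeros of $h-V(z,\cdot)$ and there is no other zero on it.
- For $m=2$, we assume that $V$ is even in $w$. The arc is admissible if $w_1=0$ and its only zero is a simple one at $w_2$.

The action and frequency are
$$
I(z,h)=\frac m\pi\int_{\mathcal A}v\,dw,\qquad \omega=1/I_h. \tag{2.2}
$$
Fix $I_->0$. We assume that for every $z\in[-\infty,\infty]$ there is an admissible real segment $[w_1,w_2]$, with $v\ge0$ and action $I_-$, which depends continuously on $z$. It represents a closed orbit of the frozen system, running between $w_1$ and $w_2$ if $m=1$, and between $-w_2$ and $w_2$ if $m=2$.

The averaged equation is
$$
dz/d\xi=I_h,\qquad dh/d\xi=-I_z,\qquad z(0)=0. \tag{2.3}
$$
It conserves $I$, and therefore
$$
\xi=\xi(z,I)=\int_0^z\omega(y,I)\,dy. \tag{2.4}
$$
In the linear case this is the Liouville variable, apart from a factor $i$.

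We next state the connection problem. For real orbits let $\vartheta$ be the angle variable that vanishes at $w_1$, and put $\phi=\vartheta-u\xi(z,I)$. The variables $(I,\phi)$ are canonical. With $z$ as time, their Hamiltonian is $H_1(I,\phi+u\xi(z,I),z)$, where $H_1$ is periodic in the angle and is $\mathcal O(z^{-4})$ together with its derivatives. First-order averaging shows that $I$ stays within $\mathcal O(1/u)$ of its initial value [1, §6.4]. Since $\xi_I=\mathcal O(z)$, the Hamiltonian vector field and its first derivatives are $\mathcal O(z^{-2})$ for fixed $u$, and so are integrable in $z$.

Hence for large $u$ and real $\phi_-$ there is exactly one solution with $(I,\phi)\to(I_-,\phi_-)$ as $z\to-\infty$. It is the limit of the solutions that take these values at a time tending to $-\infty$. Moreover
$$
(I,\phi)\to(I_-+\Delta I,\ \phi_-+\Delta\phi)\qquad(z\to+\infty),
$$
where $\Delta I$ and $\Delta\phi$ are $C^1$ functions of $\phi_-$ of period $2\pi/m$. A Hamiltonian flow conserves $\oint I\,d\phi$, and so
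$$
\int_0^{2\pi}\Delta I\left(1+\frac{d\Delta\phi}{d\phi_-}\right)d\phi_-=0. \tag{2.5}
$$

To define a turning point, suppose that an arc for $(z_*,h_*)$ is admissible except that its end $w_2=w_*$ is a zero of multiplicity exactly two. We call it a *limit arc*. For $z$ near $z_*$ let $w_s(z)$ be the critical point of $V$ near $w_*$, and put
$$
h_s(z)=V(z,w_s),\qquad \Lambda(z)=\{-V_{ww}(z,w_s)\}^{1/2},\qquad E=h-h_s(z). \tag{2.6}
$$
The root is chosen so that $v\sim\Lambda(w_s-w)$ at the end of the limit arc. Let $I_s(z)$ be the integral (2.2) for $h=h_s(z)$, taken along the neighbouring limit arc ending at $w_s(z)$. This is the action of the separatrix, and it is holomorphic near $z_*$.

**Definition 2.1.** The motion with action $I_-$ is *governed by a simple turning point* $z_*$ if there is a point $\xi_*$, with $\gamma:=\operatorname{Im}\xi_*>0$, such that the following hold.

(i) The real solution of (2.3) with action $I_-$, and its arc, extend continuously to the strip $\Sigma=\{0\le\operatorname{Im}\xi\le\gamma\}$, with $z(\xi)\in Z$. At every $\xi\ne\xi_*$ the arc is admissible and $(z,h)$ is a holomorphic solution of (2.3).

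(ii) At $\xi_*$ we have $z=z_*$, and the arc is a limit arc. Also $\arg E$ remains bounded as $\xi\to\xi_*$.

(iii) $I_s'(z_*)\ne0$.

We assume this in sections 3 and 5, except that Lemma 5.1 requires only a limit arc.

## 3. Solutions bounded away from turning point

Let $\mathcal S$ be the section $\{v=0\}$ if $m=1$, and $\{w=0\}$ if $m=2$. Near the initial point of an admissible arc, $\mathcal S$ is transversal to the frozen flow and has coordinates $(z,h)$. Put
$$
\varepsilon=2\pi/(mu).
$$
For the present $\varepsilon$ may be complex.

Traverse the arc with $v$ and return along it with $-v$. This is a solution of the frozen system along a path in the complex $t$ plane, and it begins and ends on $\mathcal S$. The neighbouring solutions of (2.1) therefore define a germ
$$
P_\varepsilon:(z,h)\mapsto(\tilde z,\tilde h),
$$
which is holomorphic in $(z,h,\varepsilon)$ and is the identity at $\varepsilon=0$. It depends only on the homotopy class of the path in the level curve of $h$. Continuous deformation of the arc thus continues it analytically.

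For real data, the iterates of $P_\varepsilon$ give the successive points at which $m\vartheta\in2\pi\mathbb Z$. When $m=2$ this uses the symmetry $(w,v)\mapsto(-w,-v)$. We denote by $\Phi_\varepsilon$ the flow of (2.3) over time $\varepsilon$.

**Lemma 3.1.** *Near any admissible arc, $P_\varepsilon=\Phi_\varepsilon+\mathcal O(\varepsilon^3)$.*

*Proof.* To first order in $1/u$,
$$
\tilde z-z=\frac2u\int_{\mathcal A}\frac{dw}{v}=\varepsilon I_h,\qquad \tilde h-h=\frac2u\int_{\mathcal A}V_z\frac{dw}{v}=-\varepsilon I_z.
$$
Thus $P_\varepsilon=\mathrm{id}+\varepsilon\mathbf X+\varepsilon^2\mathbf Y+\cdots$, where $\mathbf X$ is the vector field (2.3).

The substitution $(t,v,\varepsilon)\mapsto(-t,-v,-\varepsilon)$ preserves (2.1), the section, and the out-and-back path. Hence $P_{-\varepsilon}\circ P_\varepsilon=\mathrm{id}$. The terms in $\varepsilon^2$ give $2\mathbf Y=(D\mathbf X)\mathbf X$, so $\mathbf Y$ is also the second Taylor coefficient of $\Phi_\varepsilon$. ∎

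Solutions of (2.3) are labelled by their action, and the map $(\xi,I)\mapsto(z,h)$ has Jacobian $1$. We may therefore use $(\xi,I)$ as coordinates, in which $\Phi_\varepsilon$ is the translation $\xi\mapsto\xi+\varepsilon$.

**Theorem 3.2.** *For each small $\delta_1>0$ there is a $\delta>0$ with the following property. If $|\varepsilon|<\delta$, $|I-I_-|<\delta$, and $\xi$ is within $\delta$ of $\Sigma\setminus\{|\xi-\xi_*|<\delta_1\}$, then $P_\varepsilon$ is holomorphic and*
$$
|\tilde\xi-\xi-\varepsilon|+|\tilde I-I|\le C|\varepsilon|^3(1+|\xi|)^{-3}. \tag{3.1}
$$

*Proof.* The set of $\xi$ is simply connected. For bounded $\operatorname{Re}\xi$ the assertion follows from Definition 2.1(i), holomorphic dependence on initial values, Lemma 3.1 and compactness.

For large $z$ in the two sectors the arcs can be taken close to the real arcs at $z=\pm\infty$. Then $\omega=\omega_\pm(I)+\mathcal O(z^{-3})$ with $\omega_\pm(I_-)>0$, so that $\xi=\omega_\pm(I)z+\mathcal O(1)$. If $\delta$ is small, the two ends of the strip therefore correspond to points well inside the sectors.

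There, for $|\varepsilon|<\delta$, the potential changes by $\mathcal O(z^{-4})$ during one step. Both $P_\varepsilon$ and $\Phi_\varepsilon$ consequently differ from $(z,h)\mapsto(z+\varepsilon I_h,h)$ by $\mathcal O(z^{-4})$. By Lemma 3.1 and Schwarz's lemma in $\varepsilon$, they differ from each other by $\mathcal O(\varepsilon^3z^{-4})$. The derivatives of $(\xi,I)$ with respect to $(z,h)$ are $\mathcal O(z)$, and (3.1) follows. ∎

## 4. The comparison function

The part played in [4] by the Scorer functions is played here by
$$
M(x)=\ln\Gamma\!\left(x+\tfrac12\right)-x\ln x+x-\tfrac12\ln(2\pi)\qquad(|\arg x|<\pi). \tag{4.1}
$$
It solves the inhomogeneous difference equation $M(x+1)-M(x)=g(x)$, where
$$
g(x)=-\int_0^1\ln\frac{x+r}{x+\frac12}\,dr. \tag{4.2}
$$
The function $g$ is holomorphic outside $[-1,0]$ and has a double zero at infinity. It satisfies $g(-1-x)=g(x)$.

**Lemma 4.1.** *For $\operatorname{Im}x<0$,*
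$$
\sum_{k=-\infty}^{-1}g(x+k)=-M(-x),\qquad \sum_{k=-\infty}^{\infty}g(x+k)=\ln\left(1+e^{-2\pi ix}\right). \tag{4.3}
$$

*Proof.* By Stirling's formula $M(x+k)\to0$ as $k\to+\infty$. The difference equation then gives $\sum_{k\ge0}g(x+k)=-M(x)$ for nonreal $x$. The symmetry of $g$ turns this into the first identity.

Next we use $\Gamma(\frac12+x)\Gamma(\frac12-x)=\pi/\cos(\pi x)$ and $\ln x-\ln(-x)=-\pi i$. These give $M(x)+M(-x)=-\ln(1+e^{-2\pi ix})$, the branch being fixed by letting $\operatorname{Im}x\to-\infty$. The second identity follows. ∎

## 5. Solutions close to turning point

For small $E\neq0$ the double zero at the end of a limit arc splits into two simple zeros. Moving the end of the arc to one of them gives admissible arcs that depend continuously on $(z,\ln E)$. Under Definition 2.1 we take the family that agrees, up to homotopy, with the arcs of (i).

We use $(z,E)$ as coordinates, so that derivatives in $z$ are now taken at fixed $E$. The averaged equation keeps its form, $dz/d\xi=I_E$ and $dE/d\xi=-I_z$. We write
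$$
L=|\ln|E||,\qquad a(z)=\frac{m}{2\pi\Lambda(z)}.
$$

**Lemma 5.1.** *Restrict $\arg E$ to any bounded interval. There are $c,\delta>0$ and a holomorphic function $b(z)$ such that, for $|z-z_*|<\delta$, $0<|E|<\delta$ and complex $|\varepsilon|\le c|E|$, the map $P_\varepsilon$ is holomorphic and*
$$
\tilde E=E-\varepsilon I_s'(z)+\mathcal O(\varepsilon EL), \tag{5.1}
$$
$$
\tilde z=z+\varepsilon\left\{b(z)-a(z)\ln\left(E-\tfrac12\varepsilon I_s'(z)\right)\right\}+\mathcal O(\varepsilon EL^2). \tag{5.2}
$$
*Moreover*
$$
I_E=b(z)-a(z)\ln E+\mathcal O(EL^2),\qquad I_z=I_s'(z)+\mathcal O(EL). \tag{5.3}
$$

*Proof.* By the Morse lemma there is a holomorphic substitution $w=W(z,\eta)$ with $W(z,0)=w_s$, $W_\eta(z,0)=1/\Lambda$ and $V=h_s-\frac12\eta^2$. Put $X=(v+\eta)/\sqrt2$ and $Y=(v-\eta)/\sqrt2$, so that $E=XY$. In the time $\tau$ given by $dt=W_\eta\,d\tau$, the system (2.1) is
$$
X'=X-\frac{W_z}{\sqrt2\,u},\qquad Y'=-Y+\frac{W_z}{\sqrt2\,u},\qquad z'=\frac{W_\eta}{u}.
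$$

The operator $X\partial_X-Y\partial_Y$ multiplies $X^jY^k$ by $j-k$. Hence a change of variables $(\hat X,\hat Y,\zeta)=(X,Y,z)+\varepsilon\chi(X,Y,z)$ removes all terms of order $\varepsilon$ from the three equations, except the monomials with $j-k=1,-1,0$ respectively. The function $\chi$ is holomorphic, because its Taylor coefficients are obtained on dividing by nonzero integers. With $J=\hat X\hat Y$ we obtain, on a fixed polydisc,
$$
\hat X'=\hat X\{1+\mathcal O(\varepsilon)\}+\mathcal O(\varepsilon^2),\quad J'=\mathcal O(|\varepsilon J|+|\varepsilon|^2),\quad \zeta'=\varepsilon a(\zeta)+\mathcal O(|\varepsilon J|+|\varepsilon|^2). \tag{5.4}
$$

The limit arc approaches the critical point on $X=0$ and returns on $Y=0$. Fix a point of the arc close to its end, and let $r$ be the value of $Y$ there. On the return, $X=-r$ at the same point. We split $P_\varepsilon$ into three maps: from $\mathcal S$ to $\{\hat Y=r\}$, from there to $\{\hat X=-r\}$, and from there back to $\mathcal S$. On the two intermediate sections we use the coordinates $(\zeta,J)$.

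The first and third maps follow compact regular paths. They are therefore holomorphic near $(z_*,0)$ and $\varepsilon=0$, and reduce to the identity at $\varepsilon=0$. Since $|\varepsilon|\le c|E|$, the first has the form
$$
\zeta_0=z+\varepsilon b_1(z)+\mathcal O(\varepsilon E),\qquad J_0=E-\varepsilon\theta_1(z)+\mathcal O(\varepsilon E). \tag{5.5}
$$
The third has the same form, with holomorphic functions $b_2$ and $\theta_2$. For small $c$ the ratio $J_0/E$ is close to $1$.

Consider the second map. Near the critical point the frozen level curve is an annulus with coordinate $X$. The path is therefore homotopic to a straight segment in the variable $\ln\hat X$, from $\ln(J_0/r)$ to $\ln(-r)$, for suitable branches. This segment has length $\mathcal O(L)$. We integrate along it with $\ln\hat X$ as independent variable.

As long as $|J-J_0|\le\frac12|J_0|$, we have $|J_0/r|\le|\hat X|\le|r|$ and $|\hat Y|\le\frac32|r|$. In particular $\varepsilon^2/\hat X=\mathcal O(\varepsilon)$, and (5.4) gives
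$$
\frac{dJ}{d\ln\hat X}=\mathcal O(\varepsilon E),\qquad \frac{d\zeta}{d\ln\hat X}=\varepsilon a(\zeta)+\mathcal O(\varepsilon E).
$$
Because $|\varepsilon|L$ is small, the condition on $J$ persists and $\zeta-\zeta_0=\mathcal O(\varepsilon L)$. The solution thus reaches the end of the segment and depends holomorphically on its data. Its final values are
$$
J_1=J_0+\mathcal O(\varepsilon EL),\qquad \zeta_1=\zeta_0+\varepsilon a(\zeta_0)\ln(-r^2/J_0)+\mathcal O(\varepsilon EL^2).
$$

Composing the three maps, and putting $\Theta=\theta_1+\theta_2$, we find for some holomorphic $b$ that
$$
\tilde E=E-\varepsilon\Theta(z)+\mathcal O(\varepsilon EL),\qquad \tilde z=z+\varepsilon\{b-a\ln(E-\varepsilon\theta_1)\}+\mathcal O(\varepsilon EL^2). \tag{5.6}
$$

It remains to identify $\Theta$ and $\theta_1$, which we do by Lemma 3.1. The coefficients of $\varepsilon$ in (5.6) give (5.3), with $\Theta$ in place of $I_s'$. Since $I(z,E)\to I_s(z)$ as $E\to0$, it follows that $\Theta=I_s'$.

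By Cauchy's inequality on $|\varepsilon|=c|E|$, the coefficient of $\varepsilon^2$ in $\tilde z$ is $a\theta_1/E+\mathcal O(L^2)$. For the flow $\Phi_\varepsilon$ this coefficient is
$$
\tfrac12\left(I_{Ez}I_E-I_{EE}I_z\right)=\tfrac12aI_s'/E+\mathcal O(L^2),
$$
where we have differentiated (5.3) on a slightly smaller domain. Hence $\theta_1=\frac12I_s'$. ∎

We now introduce a coordinate centred at the turning point. Letting $\xi\to\xi_*$ shows that $I_s(z_*)=I_-$. By Definition 2.1(iii), the equation $I_s(z)=I$ has a holomorphic solution $z_*(I)$ for $I$ near $I_-$. By (5.3) and Rouché's theorem, the level curve of the action is $z=z_*(I)+\mathcal O(EL)$. Along it define
$$
s=-\int_0^E\frac{dE}{I_z}=-\frac{E}{I_s'(z_*(I))}+\mathcal O(E^2L). \tag{5.7}
$$
Then $(s,I)$ are holomorphic coordinates for small $s$ in any fixed sector, and $ds/d\xi=1$ along the averaged flow.

On the overlap with the region of Theorem 3.2, the difference $\xi-s$ is therefore a holomorphic function $\xi_*(I)$ of $I$ alone, with $\xi_*(I_-)=\xi_*$. We extend $s$ by the relation $s=\xi-\xi_*(I)$. For small $\delta$ the two charts together cover
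$$
\mathcal D=\{(s,I):\ -\gamma-\delta<\operatorname{Im}s<0,\ |I-I_-|<\delta\}.
$$
Let $B(I)$ be the value of $aI_s'$ at $z_*(I)$, and put
$$
\rho(s)=\frac{\ln^2(2+1/|s|)}{|s|(1+|s|)}.
$$

**Lemma 5.2.** *There is a constant $C_0$ such that, for small $\varepsilon>0$ and for $(s,I)\in\mathcal D$ with $|s|\ge C_0\varepsilon$,*
$$
\tilde s=s+\varepsilon+\mathcal O(\varepsilon^3\rho(s)),\qquad \tilde I=I-\varepsilon B(I)\,g(s/\varepsilon)+\mathcal O(\varepsilon^3\rho(s)). \tag{5.8}
$$

*Proof.* If $|s|$ is bounded below, this follows from Theorem 3.2, since $\varepsilon g(s/\varepsilon)=\mathcal O(\varepsilon^3s^{-2})$.

Now let $s$ be small, and allow $\varepsilon$ to be complex with $|\varepsilon|\le|s|/C_0$. For large $C_0$ the image point stays in the chart (5.7), which we take on a sector wider than a half-plane. From (5.1)–(5.3),
$$
I(\tilde z,\tilde E)-I(z,\tilde E)=\varepsilon I_s'\left\{b-a\ln\left(E-\tfrac12\varepsilon I_s'\right)\right\}+\mathcal O(\varepsilon EL^2),
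$$
$$
I(z,\tilde E)-I(z,E)=-\varepsilon I_s'\left\{b-a\int_0^1\ln(E-r\varepsilon I_s')\,dr\right\}+\mathcal O(\varepsilon EL^2).
$$
The sum of the main terms is $-\varepsilon aI_s'\,g(-E/(\varepsilon I_s'))$. Replacing $z$ by $z_*(I)$ and $-E/I_s'$ by $s$ makes relative changes $\mathcal O(EL)$ in the coefficient and in the argument of $g$. Since $g(x)$ and $xg'(x)$ are bounded for large $x$, we get
$$
\tilde I-I+\varepsilon B(I)g(s/\varepsilon)=\mathcal O(\varepsilon sL^2). \tag{5.9}
$$
In particular $\tilde I-I=\mathcal O(\varepsilon)$. By (5.7) we have $s_E=-1/I_s'(z)+\mathcal O(EL)$ and $s_I=\mathcal O(E)$. Then (5.1) gives
$$
\tilde s-s-\varepsilon=\mathcal O(\varepsilon sL). \tag{5.10}
$$

The left sides of (5.9) and (5.10) are holomorphic in the disc $|\varepsilon|\le|s|/C_0$, and are $\mathcal O(s^2L^2)$ there. Both vanish to third order at $\varepsilon=0$, by Lemma 3.1 and the double zero of $g$ at infinity. Schwarz's lemma shows that they are $\mathcal O(\varepsilon^3L^2/s)$, as required. ∎

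For a real solution, let $(\xi_n,I_n)$ be its coordinates when $\vartheta=2\pi n/m$. At that point $\phi=-u(\xi_n-n\varepsilon)$. Put
$$
A=\frac{I_s'(z_*)}{\Lambda(z_*)},\qquad x=-\frac{m}{2\pi}(\phi_-+u\xi_*), \tag{5.11}
$$
so that $\varepsilon B(I_-)=A/u$ and $\varepsilon x=-\phi_-/u-\xi_*$.

**Theorem 5.3.** *There is a constant $\kappa>0$ such that, for large $u$, the functions $\xi_n$, $I_n$, $\Delta I$ and $\Delta\phi$ of $\phi_-$ are holomorphic in the strip*
$$
-u\gamma+\kappa<\operatorname{Im}\phi_-<1. \tag{5.12}
$$
*Uniformly in this strip and for $n\in\mathbb Z$,*
$$
I_n=I_-+\frac AuM(-x-n)+\mathcal O\!\left(\frac{\ln^3u}{u^2}\right),\qquad \xi_n=\xi_*(I_n)+\varepsilon(x+n)+\mathcal O\!\left(\frac{\ln^3u}{u^2}\right). \tag{5.13}
$$
*Furthermore*
$$
\Delta I=-\frac Au\ln\left\{1+e^{im(\phi_-+u\xi_*)}\right\}+\mathcal O\!\left(\frac{\ln^3u}{u^2}\right), \tag{5.14}
$$
$$
\Delta\phi=-u\,\xi_*'(I_-)\,\Delta I+\mathcal O\!\left(\frac{\ln^3u}{u}\right). \tag{5.15}
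$$

*Proof.* In the strip, $\operatorname{Im}x<-m\kappa/(2\pi)$. Let $s_n^0=\varepsilon(x+n)$. Comparison with integrals gives, uniformly,
$$
\sum_n\varepsilon^3\rho(s_n^0)=\mathcal O(\varepsilon^2\ln^3u),\qquad \sum_n|x+n|^{-2}=\mathcal O(1). \tag{5.16}
$$

Start an orbit $(s_n,I_n)$ of $P_\varepsilon$ at $n=-N$ from the point $(s^0_{-N},I_-)$. Suppose that $|s_j-s_j^0|\le\varepsilon$ and $|I_j-I_-|\le\frac12\delta$ for $-N\le j<n$. If $\kappa$ is large, Lemma 5.2 applies at each of these points. Summing (5.8) and using (5.16), we obtain
$$
s_n-s_n^0=\mathcal O(\varepsilon^2\ln^3u),\qquad I_n-I_-=\mathcal O(\varepsilon),
$$
with constants independent of $n$ and $N$. For large $u$ this continues the induction, so the orbit exists for all $n\ge-N$.

We may now replace $B(I_j)$ by $B(I_-)$, and $g(s_j/\varepsilon)$ by $g(x+j)$, in the sum. By (5.16) the result is
$$
I_n=I_--\frac Au\sum_{j=-N}^{n-1}g(x+j)+\mathcal O(\varepsilon^2\ln^3u). \tag{5.17}
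$$

These orbits are holomorphic in $\phi_-$ and locally bounded, uniformly in $N$. For real $\phi_-$ they converge as $N\to\infty$ to the solution of section 2. By Vitali's theorem they converge throughout (5.12). Lemma 4.1 then gives (5.13).

The increments in (5.8) are summable, locally uniformly in $\phi_-$. Hence $I_n$ and $\xi_n-n\varepsilon$ have holomorphic limits as $n\to+\infty$. The second identity of (4.3) gives (5.14). Finally, by (5.13),
$$
\Delta\phi=-u\{\xi_*(I_-+\Delta I)-\xi_*(I_-)\}+\mathcal O(u^{-1}\ln^3u),
$$
and this is (5.15) because $\Delta I=\mathcal O(1/u)$. ∎

### 5.1. Computation of $\Delta I$

For real $\phi_-$ the main term of (5.14) is far smaller than its error term. It is recovered by Cauchy's theorem.

**Theorem 5.4.** *Suppose that the motion with action $I_-$ is governed by a simple turning point. Let $\gamma=\operatorname{Im}\xi_*$, and let $A\ne0$ be given by (5.11). Then as $u\to\infty$, uniformly for real $\phi_-$,*
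$$
\Delta I=-\frac2u\,e^{-mu\gamma}\left[\operatorname{Re}\left\{Ae^{im(\phi_-+u\operatorname{Re}\xi_*)}\right\}+\mathcal O\!\left(\frac{\ln^3u}{u}\right)\right]. \tag{5.18}
$$
*The mean of $\Delta I$ over the incoming phase is*
$$
\langle\Delta I\rangle=-\frac{2m|A|^2}{u}\,e^{-2mu\gamma}\left[\operatorname{Im}\xi_*'(I_-)+\mathcal O\!\left(\frac{\ln^3u}{u}\right)\right]. \tag{5.19}
$$

*Proof.* Write $\Delta I=\sum c_ke^{ikm\phi_-}$ and $\Delta\phi=\sum d_ke^{ikm\phi_-}$. Both functions are real on the real axis, so $c_{-k}=\bar c_k$ and $d_{-k}=\bar d_k$.

For $k\ge1$, move the integrals that define $c_k$ and $d_k$ to the line $\operatorname{Im}\phi_-=-u\gamma+2\kappa$. The vertical sides cancel by periodicity. On this line the exponential in (5.14) has modulus $e^{-2m\kappa}<1$. Thus, with $q=e^{-m(u\gamma-2\kappa)}$ and uniformly for $k\ge1$,
$$
c_k=\frac{(-1)^kA}{ku}\,e^{ikmu\xi_*}+\mathcal O\!\left(\frac{\ln^3u}{u^2}q^k\right),\qquad d_k=-u\xi_*'(I_-)\,c_k+\mathcal O\!\left(\frac{\ln^3u}{u}q^k\right). \tag{5.20}
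$$

The constant term is determined by (2.5). Parseval's formula gives
$$
c_0=2m\sum_{k\ge1}k\operatorname{Im}(d_k\bar c_k).
$$
The term $k=1$ yields (5.19), and the remaining terms are $\mathcal O(q^4/u)$.

Therefore $c_0$ and $\sum_{k\ge2}|c_k|$ are both $\mathcal O(q^2/u)$. It follows that $\Delta I=2\operatorname{Re}(c_1e^{im\phi_-})+\mathcal O(q^2/u)$, which is (5.18). ∎

**Remark 1.** It follows that $\max_{\phi_-}|\Delta I|\sim2|A|u^{-1}e^{-mu\gamma}$, so the exponent is exact. In contrast with a linear turning point, $z_*$ moves with the amplitude and the prefactor has order $1/u$.

**Remark 2.** The result is not uniform as $I_-\to0$. It does not cover motions whose nearest singularity is a singularity of $V$, or a different degeneration of the arc. We have not evaluated the constants in the error terms.

## 6. Applications

Definition 2.1 is conveniently checked in the $z$ plane.

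**Lemma 6.1.** *Let $U\subset Z$ be a closed strip $0\le\operatorname{Im}z\le y_1$, slit vertically from a nonreal point $z_*\in U$ to its upper edge. Suppose that $h(z,I_-)$ and the arc extend continuously to $U$, with conditions (ii) and (iii) of Definition 2.1 holding at $z_*$. Elsewhere let the arc be admissible and $\omega$ holomorphic.*

*Put $\gamma=\operatorname{Im}\xi(z_*)$. Suppose that $\operatorname{Im}\xi$ increases along the vertical segment from the real axis to $z_*$, and exceeds $\gamma$ on the upper edge and on both sides of the slit, except at $z_*$. Then the motion is governed by $z_*$.*

*Proof.* The bounded harmonic function $\operatorname{Im}\xi$ is positive inside $U$, and $\xi\to\infty$ at both ends. Let $U_0$ be the component of $\{0<\operatorname{Im}\xi<\gamma\}$ that contains the open vertical segment. It borders the real axis, where $\omega>0$.

On $U_0$ we have $d\xi/dz=\omega\ne0$, and $\xi$ maps $U_0$ properly into the interior of $\Sigma$. It is therefore a covering, and hence a bijection.

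At a boundary point of $\Sigma$, the cluster set of the inverse map is a connected subset of a fibre of $\xi$. The fibres are countable, so this set is a single point. At $\xi_*$ it is $z_*$, and elsewhere it is a point where $\xi$ is locally biholomorphic. This proves Definition 2.1(i). ∎

### 6.1. A pendulum and an inhomogeneous quadratic oscillator

Let $\ell(z)=\ell_0+\ell_1\operatorname{sech}^2z$, with $\ell_0,\ell_1>0$, and consider
$$
\frac{d^2w}{dz^2}+\frac{u^2}{\ell(z)}\sin w=0, \tag{6.1}
$$
$$
\frac{d^2w}{dz^2}=u^2\{w^2-p(z)\},\qquad p=\ell^{-1/2}. \tag{6.2}
$$
The data for these equations are as follows.

| | (6.1) | (6.2) |
|---|---|---|
| $m$ | $2$ | $1$ |
| $V$ | $2\ell^{-1}\sin^2(w/2)$ | $pw-\frac13w^3$ |
| $\mu$ | $\frac12h\ell$ | $\frac12+\frac34hp^{-3/2}$ |
| $w(\psi)$ | $2\psi$ | $-2p^{1/2}\cos(\frac13\pi+\frac23\psi)$ |
| $\Lambda$ | $\ell^{-1/2}$ | $\sqrt2\,p^{1/4}$ |
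| $I_s$ | $8/(\pi\ell^{1/2})$ | $12\sqrt2\,p^{5/4}/(5\pi)$ |
| $\alpha$ | $1/2$ | $1/6$ |

In both cases $h-V$ is a multiple of $\mu-\sin^2\psi$. We take the arcs $\sin\psi=\mu^{1/2}r$, with $0\le r\le1$ for (6.1) and $-1\le r\le1$ for (6.2). They are admissible for $\mu\notin(-\infty,0]\cup[1,\infty)$, and become limit arcs at $\mu=1$. The Mehler–Dirichlet integral [3, Eq. 14.12.1] gives
$$
\omega=\frac{\Lambda}{K(\mu)},\qquad I=I_s\,G(\mu),
$$
where
$$
K(\mu)={}_2F_1(\alpha,1-\alpha;1;\mu),\qquad G(\mu)=\frac{\int_0^\mu K}{\int_0^1K}.
$$

The real motion stays inside the separatrix exactly when $I_-<I_s(0)$. For such $I_->0$ there is a unique $y_*\in(0,\frac12\pi)$ with $I_s(iy_*)=I_-$. Put
$$
\gamma=\int_0^{y_*}\omega(iy,I_-)\,dy,
$$
in which the integrand is real and positive.

**Theorem 6.2.** *Let $0<I_-<I_s(0)$. Then for the pendulum (6.1)*
$$
\Delta I=\frac{8|\ell'(iy_*)|}{\pi u\,\ell(iy_*)}\,e^{-2u\gamma}\left\{\sin2\phi_-+\mathcal O\!\left(\frac{\ln^3u}{u}\right)\right\}, \tag{6.3}
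$$
*and for the inhomogeneous oscillator (6.2)*
$$
\Delta I=\frac{6|p'(iy_*)|}{\pi u}\,e^{-u\gamma}\left\{\sin\phi_-+\mathcal O\!\left(\frac{\ln^3u}{u}\right)\right\}. \tag{6.4}
$$

*Proof.* By Euler's integral [3, Eq. 15.6.1], $K(\mu)$ is an average of $(1-\mu r)^{-\alpha}$ over $0<r<1$ with a positive weight. Hence
$$
-\alpha\pi<\arg K<0 \tag{6.5}
$$
in the lower half-plane and on the lower side of the cut $\mu>1$. Also $K>0$ for $\mu<1$.

In particular $\operatorname{Re}G'>0$, so $G$ is injective on the closed lower half-plane. It tends to infinity with $\mu$. It maps the boundary onto $(-\infty,1]$ together with a curve that leaves $1$ and lies in $\operatorname{Re}G>1$. Its image therefore contains the quadrant $\operatorname{Re}G\le1$, $\operatorname{Im}G\le0$, and in this quadrant $\mu$ meets $[1,\infty)$ only at $G=1$.

Let $U$ be the strip $0\le\operatorname{Im}z\le y_*$, and $z_*=iy_*$. By the symmetry $z\mapsto-\bar z$ it suffices to consider $\operatorname{Re}z\ge0$. There $\cosh z$ lies in the first quadrant and $|\cosh z|\ge\cos y_*$. So $\ell$ is positive on the axes, $-\pi<\arg\ell<0$ off them, and $|\ell(z)|<\ell(z_*)$ for $z\neq z_*$.

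The equation $I=I_-$ reads
$$
G(\mu)=\{\ell(z)/\ell(z_*)\}^\nu,
$$
with $\nu=\frac12$ for (6.1) and $\nu=\frac58$ for (6.2). Its right side lies in the quadrant above and avoids $(-\infty,0]$. It therefore determines $\mu$ on $U$, with admissible arcs except at $z_*$, where $\mu=1$. Since $E$ is a nonvanishing multiple of $\mu-1$, its argument is bounded. Also $I_s'(z_*)\ne0$, because $\ell'(z_*)\ne0$.

On the segment from $0$ to $z_*$ we have $\omega>0$, so $\operatorname{Im}\xi$ increases and $\xi_*=i\gamma$. On the upper edge with $\operatorname{Re}z>0$ we have $0<\arg\Lambda<\frac12\pi$. By (6.5) this gives $0<\arg\omega<\pi$, so $\operatorname{Im}\xi$ increases from $\gamma$ along that edge. Lemma 6.1 now applies.

From the table, $A=-4\ell'(z_*)/(\pi\ell(z_*))$ for (6.1), and $A=3p'(z_*)/\pi$ for (6.2). Both are positive multiples of $i$, and (5.18) becomes (6.3) and (6.4). ∎

### 6.2. Close approach to a separatrix

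The hypothesis does not depend on special properties of these examples. Let $V$ be any potential as in section 2 whose well is bounded, for real $z$ near $0$, by a real limit arc. Suppose that $I_s'(0)=0$ and $I_s''(0)>0$. Suppose also that, at every other $z\in[-\infty,\infty]$, the oscillation in this well with action $I_s(0)$ has an admissible real arc, depending continuously on $z$.

**Theorem 6.3.** *If $I_s(0)-I_-$ is positive and sufficiently small, the motion is governed by the root $z_*$ of $I_s(z)=I_-$ that lies near $0$ in the upper half-plane. Hence (5.18) and (5.19) hold.*

*Proof.* Put $D(z)=I_s(z)-I_-$ and $y_*=\operatorname{Im}z_*$. Near $0$ we have $D=c(z)(z-z_*)(z-\bar z_*)$, with $c(z)$ close to $\frac12I_s''(0)$. In particular $I_s'(z_*)\ne0$. Also $y_*\to0$ as $I_-\to I_s(0)$.

Let $U$ be the slit strip of Lemma 6.1 with $y_1=4y_*$, and fix a small $x_0>0$. On the part of $U$ with $|\operatorname{Re}z|\le x_0$ we have $|\arg D|\le\frac32\pi$. Apply Lemma 5.1 to the real limit arc at $z=0$, and write $e=-E$. Integration of (5.3) turns the equation $I=I_-$ into
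$$
e\{a(z)\ln(1/e)+\mathcal O(1)\}=D(z).
$$
After taking logarithms, this is solved for $\ln e$ by contraction. The solution has $|\arg e|\le2\pi$ and $\ln e\sim\ln|D|$. It supplies the required arcs, and
$$
\omega=\frac{1+o(1)}{a(0)\ln(1/|D|)}, \tag{6.6}
$$
where $o(1)$ is small with $x_0$ and $y_*$. On the rest of $U$, for small $y_*$, the arcs are admissible and $\operatorname{Re}\omega$ has a positive lower bound independent of $I_-$.

Thus $\operatorname{Re}\omega>0$ on $U\setminus\{z_*\}$. Consequently $\operatorname{Im}\xi$ increases up every vertical line, including both sides of the slit.

Put $\beta=y_*/\{2a(0)\ln(1/y_*)\}$. On the segment below $z_*$ we have $|D|\le Cy_*^2$, so (6.6) gives $\gamma\le(1+o(1))\beta$. For $2y_*\le\operatorname{Im}z\le4y_*$ and $|\operatorname{Re}z|\le x_0$ we have $|D|\ge y_*^2/C$. Hence $\operatorname{Im}\xi\ge(2+o(1))\beta$ on that part of the upper edge. On the remainder of the edge, $\operatorname{Im}\xi$ is at least a constant multiple of $y_*$, and so it also exceeds $\gamma$. Lemma 6.1 completes the proof. ∎
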